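\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Nt}{\mathcal N}
\newcommand{\Mp}{\overline M}
\newcommand{\tp}{\overline T}
\newcommand{\mup}{\overline\mu}
\newcommand{\taup}{\overline\tau}
\newcommand{\m}{\mathfrak m}
\newcommand{\pos}{\pi_{\mathcal R}}

\title[Self-intersections in $\Z$-extensions]{A short proof of the limit theorem for self-intersections in $\Z$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Phalempin's functional limit theorem for the
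self-intersection number in $\Z$-extensions, which covers the $\Z$-periodic
Lorentz gas and geodesic flows on $\Z$-covers of negatively curved surfaces.
It uses the invariance principle and the leading term of two-point
correlations, with no rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let a particle move at unit speed in a $\Z$-periodic domain. Its
self-intersection number $\Nt_t$ counts the ordered pairs $(s,u)\in[0,t]^2$,
$s\ne u$, of times at which it occupies the same position. On a compact
negatively curved surface, $\Nt_t/t^2$ has a deterministic limit
(Lalley \cite{Lalley}). So does $\Nt_t/(t\log t)$ for the $\Z^2$-periodic
Lorentz gas (P\`ene \cite{Pene}). Phalempin \cite{Ph} showed that in the
$\Z$-periodic case the order is $t^{3/2}$ and the limit is random. We reprove
his results.

Processes are indexed by an arbitrary compact interval $[0,a]$ and converge in
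the Skorokhod $J_1$ topology. Convergence in distribution is called
\emph{strong} if it holds under every probability that is absolutely
continuous with respect to the invariant measure. We always take the jointly
continuous version of Brownian local time.

\begin{thm}[\cite{Ph}]\label{thm:flow}
Consider the $\Z$-periodic Lorentz gas with finite horizon, or the geodesic
flow on a $\Z$-cover of a compact negatively curved surface. As $t\to\infty$,
\[
\big(t^{-3/2}\Nt_{ts}\big)_s\longrightarrow
\Big(e_I'\int_\RR\tilde L_s(x)^2\,dx\Big)_s
\quad\text{strongly in distribution.}
\]
Here $e'_I$ is the mean number of intersections modulo $\Z$ of two independent
trajectories of length one, and $\tilde L$ is the local time of the Brownian
scaling limit $\tilde B$ of the index of the cell containing the particle.
\end{thm}

Let $\nu_n$ be the self-intersection number up to the $n$-th collision, or up
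to the $n$-th return to a Markov section for the geodesic flow.

\begin{thm}[\cite{Ph}]\label{thm:map}
For the same two systems, as $n\to\infty$,
\[
\big(n^{-3/2}\nu_{\lfloor ns\rfloor}\big)_s\longrightarrow
\Big(e_I\int_\RR L_s(x)^2\,dx\Big)_s
\quad\text{strongly in distribution.}
\]
Here $e_I$ is the mean number of intersections modulo $\Z$ of two independent
flights from the section to the section, and $L$ is the local time of the
Brownian scaling limit $B$ of the cell index in discrete time.
\end{thm}

The only earlier proof we know is that of \cite{Ph}. It compares $\nu_n$ with
the number $V_n$ of self-intersections of the cell index, by a second moment
computation. This calls for four-point correlations, a local limit theorem
with error term, and partitions that shrink with $n$. The limit of $V_n$ is
then obtained from a modulus of continuity for the discrete local time and a
theorem of Dombry and Guillotin-Plantard \cite{DG}, which extends Kesten and
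Spitzer \cite{KS}.

We replace all of this by two observations.
\begin{enumerate}
\item For an intersection kernel of product form, $\nu_n$ is a scalar product
of two weighted local times in $\ell^2(\Z)$. Centring the weights, rather than
$\nu_n$, leaves an error that Cauchy--Schwarz bounds by \emph{two-point}
correlations. Other kernels are squeezed between fixed step kernels.
\item By Parseval's identity, $V_n$ is the integral of a nonnegative function
whose pointwise limit is given by the invariance principle. The two-point
correlations show that no mass is lost in the limit, and Scheff\'e's lemma
concludes.
\end{enumerate}
The tools are classical. For the Fourier representation of self-intersections
see \cite{Chen}. Squeezing between step kernels is used in finite measure in
\cite{ABDGHW} and \cite[Appendix B]{Ph}. Our last steps (monotonicity, change
of measure, change of time, identification of $e_I'$) follow \cite{Ph}.

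Section~\ref{sec:ex} recalls the known facts about the two models.
Section~\ref{sec:gen} states general theorems, Section~\ref{sec:app} applies
them to the models, and Section~\ref{sec:proof} proves them. The appendix
derives our hypotheses from those of the abstract theorems of \cite{Ph}, so
that these theorems are recovered too.

\section{Examples}\label{sec:ex}

Both flows have the following form. Let $(\Mp,\tp,\mup)$ preserve a
probability, with expectation $\E$. Given a measurable $\phi:\Mp\to\Z$, put
$S_n=\sum_{k<n}\phi\circ\tp^k$ and
\[
M=\Mp\times\Z,\qquad T(x,l)=(\tp x,l+\phi(x)),\qquad \D(x,l)=(x,l+1).
\]
The maps $T$ and $\D$ commute and preserve
$\mu=\mup\otimes(\text{counting measure})$. We identify $\Mp$ with
$\Mp\times\{0\}$. The flow is the suspension of $T$ under a $\D$-invariant
roof function $\tau$, whose mean is $\taup=\E\tau$.

\subsection{The one-dimensional Lorentz gas with finite horizon}

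The particle moves in the flat cylinder $(\RR/\Z)\times\RR$ and reflects off a
$\Z$-periodic family of convex obstacles. These have disjoint closures and
$C^3$ boundaries with nonzero curvature, and the free flight $\tau$ is
bounded. The base $(\Mp,\tp,\mup)$ is the collision map of the Sinai billiard
on the torus. Lifting this billiard to the plane gives a cell change
$\kappa:\Mp\to\Z^2$, with Birkhoff sums $\kappa_n$, and $\phi$ is the second
coordinate of $\kappa$. We use three facts.

\begin{itemize}
\item[(L1)] $\tp$ is ergodic, $\E|\kappa_n|^2=O(n)$, and
$(\kappa_{\lfloor ns\rfloor}/\sqrt n)_s$ converges in distribution to a
Brownian motion with invertible covariance $Q$ \cite{Sinai,BS,BSC,Young}.
\item[(L2)] The singularity curves of $\tp^j$, $|j|\le k$, cut $\Mp$ into a
finite partition $\xi_{-k}^k$ (mod $0$). These partitions increase with $k$,
and their mesh tends to $0$ \cite[Lemma A.1]{PS}.
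\item[(L3)] Let $g_m$ be the centred Gaussian density with covariance $mQ$.
Fix $k$ and two unions $A,A'$ of atoms of $\xi_{-k}^k$. Then, uniformly in
$\ell\in\Z^2$,
\[
\mup\big(A\cap\{\kappa_n=\ell\}\cap\tp^{-n}A'\big)
=\mup(A)\mup(A')\,g_{n-2k}(\ell)+O(n^{-3/2}).
\]
This is the local limit theorem of \cite{SV}, in the form
\cite[Proposition 4.1]{PS}.
\end{itemize}

\subsection{The geodesic flow on a $\Z$-cover}

Let $\R$ be a compact connected surface with a negatively curved $C^3$ metric,
and let $\R_0$ be a connected $\Z$-cover of $\R$. By \cite{Bowen,Ratner,BR},
the geodesic flow of $\R$ is the image of a suspension flow under a continuous
map, which is an isomorphism for the Liouville measure. The base
$(\Mp,\tp,\mup)$ is a mixing subshift of finite type with the Gibbs measure of
a H\"older potential, and the roof $\tau>0$ is H\"older. Let $\xi_{-k}^k$ be
the partition into cylinders on the coordinates $-k,\dots,k$.

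Since $\Mp$ is a Cantor set, the coding of the section lifts continuously to
$T^1\R_0$. This represents the geodesic flow of $\R_0$ as above, with a
locally constant $\phi$. After recoding, $\phi$ depends only on the coordinate
$x_0$. Reversing velocities preserves the Liouville measure and changes the
sign of the drift $\E\phi/\taup$, so $\E\phi=0$.

Let $P$ be the transfer operator of the one-sided shift with respect to
$\mup$, acting on H\"older functions, and let $P_uh=P(e^{iu\phi}h)$. The
following facts are standard \cite{GH}, \cite[Chapters 2 and 4]{PP}.

\begin{itemize}
\item[(G1)] $u\mapsto P_u$ is continuous and $\sup_{u,k}\|P_u^k\|<\infty$. The
operator $1-P_u$ fails to be invertible exactly when $e^{iu\phi}=w\circ\tp/w$
for some H\"older $w$ of modulus one.
\item[(G2)] For some $\theta<1$ and uniformly for small $u$,
$P_u^k=\lambda_u^k\Pi_u+O(\theta^k)$. Here $\Pi_u$ is continuous in $u$,
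$\Pi_0=\E$, and $\lambda_u=1-\Sigma u^2/2+o(u^2)$.
\item[(G3)] Unless $\phi$ is a H\"older coboundary, $\Sigma>0$ and
$(S_{\lfloor ns\rfloor}/\sqrt n)_s$ converges in distribution to a Brownian
motion of variance $\Sigma$ (see also \cite{DP}).
\end{itemize}

\section{General results}\label{sec:gen}

Let $(M,T,\mu)$ be any $\Z$-extension as above. Fix an algebra $\A$ of
measurable subsets of $\Mp$. Let $\mathcal E$ be the real linear span of the
functions $1_{A\times\{l\}}$, with $A\in\A$ and $l\in\Z$.

A \emph{kernel} is a bounded measurable function $F$ on $M\times M$ such that
$F(\D x,\D y)=F(x,y)$, and such that $F((x,l),(y,m))=0$ when $|m-l|$ is large.
We set
\[
I(F)=\int_{\Mp\times M}F\,d\mu\,d\mu,\qquad
\nu_n^F(x)=\sum_{0\le i,j<n}F(T^ix,T^jx).
\]
A \emph{step kernel} is a finite linear combination of the kernels
\begin{equation}\label{eq:step}
((x,l),(y,m))\mapsto 1_A(x)\,1_{A'}(y)\,1_{\{m-l=N\}},
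\qquad A,A'\in\A,\ N\in\Z.
\end{equation}
Fix a kernel $F\ge0$. Our hypotheses are as follows.

\begin{itemize}
\item[(H1)] $\tp$ is ergodic, and $W_n(s)=S_{\lfloor ns\rfloor}/\sqrt n$
converges in distribution under $\mup$ to a Brownian motion $B$ of variance
$\Sigma>0$.
\item[(H2)] For each $f\in\mathcal E$, the correlations
$C_k(f)=\int f\cdot f\circ T^k\,d\mu$ satisfy
\[
\frac1{\sqrt n}\sum_{k<n}C_k(f)\longrightarrow\frac{2\,\mu(f)^2}{\sqrt{2\pi\Sigma}}.
\]
\item[(H3)] For each $\epsilon>0$ there are step kernels $F^\pm$ and a set
$M'\subset M$ of full measure such that $F^-\le F\le F^+$ on $M'\times M'$ and
$I(F^+-F^-)\le\epsilon$.
\end{itemize}
By bilinearity and summation, (H2) follows from the mixing local limit theorem
\begin{equation}\label{eq:mllt}
\sqrt n\;\mup\big(A\cap\{S_n=N\}\cap\tp^{-n}A'\big)\longrightarrow
\frac{\mup(A)\mup(A')}{\sqrt{2\pi\Sigma}}\qquad(A,A'\in\A,\ N\in\Z).
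\end{equation}
Let $L$ be the local time of $B$ and put $\Lambda_s=\int_\RR L_s(x)^2\,dx$.

\begin{thm}\label{thm:A}
Under \textup{(H1)--(H3)}, $(n^{-3/2}\nu^F_{\lfloor ns\rfloor})_s$ converges
strongly in distribution to $(I(F)\Lambda_s)_s$.
\end{thm}

Now let $\varphi$ be the suspension flow on
$\M_0=\{(x,r):x\in M,\ 0\le r<\tau(x)\}$, where $0<\taup<\infty$. It preserves
$\mu\otimes dr$. The quotient $\M=\M_0/\D$ carries the invariant probability
$\m=\taup^{-1}\mup\otimes dr$. Let $\pos$ be a position map on $\M_0$ such that
$\pos z=\pos z'$ if and only if $\pos\D z=\pos\D z'$. It defines $\Nt_t$ and
$\nu_n$, and all such counts are understood to be measurable. Put
\[
c(x,y)=\#\{(s,u)\in[0,\tau(x))\times[0,\tau(y)):\pos(x,s)=\pos(y,u)\}.
\]
The last hypothesis says that $F$ counts intersections.
\begin{itemize}
\item[(H4)] $c=F$ at $\mu\otimes\mu$-almost every pair. For almost every $x$,
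$c=F$ at all the pairs $(T^ix,T^jx)$ with $i\ne j$. The number $\nu_1$ of
self-intersections of one flight is essentially bounded.
\end{itemize}
Intersections modulo $\Z$ are counted by the function
$G(z,z')=\#\{l\in\Z:\pos z=\pos\D^lz'\}$, which is well defined on
$\M\times\M$. Set
\[
e_I=I(c),\qquad
e_I'=\iint_{\M\times\M}\ \sum_{0\le s,u<1}G(\varphi_sz,\varphi_uz')\,d\m(z)\,d\m(z').
\]

\begin{thm}\label{thm:B}
Under \textup{(H1)--(H4)}, the conclusions of Theorems~\ref{thm:flow}
and~\ref{thm:map} hold, with $\tilde B_s=B_{s/\taup}$.
\end{thm}

\section{Application: Lorentz gas and geodesic flows}\label{sec:app}

To deduce Theorems~\ref{thm:flow} and~\ref{thm:map} we check (H1)--(H4). In
both models, $\A$ consists of the sets that are unions of atoms of some
$\xi_{-k}^k$ (mod $0$).

\subsection*{Hypotheses (H1) and (H2) for the Lorentz gas}
(H1) is contained in (L1), with $\Sigma=Q_{22}$. Sum (L3) over $\ell=(j,N)$
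with $|j|\le n^{7/8}$. The main terms form a Riemann sum, which gives
$(\mup(A)\mup(A')+o(1))(2\pi\Sigma n)^{-1/2}$. The errors add up to
$O(n^{-5/8})$. The remaining values of $j$ have probability $O(n^{-3/4})$, by
Chebyshev's inequality. This proves \eqref{eq:mllt}.

\subsection*{Hypotheses (H1) and (H2) for the geodesic flow}
Since (H2) is an averaged statement, we do not need $\phi$ to be aperiodic.

By (G1), the $u$ for which $1-P_u$ is not invertible form a closed subgroup of
$\RR/2\pi\Z$. If this subgroup were nontrivial, it would contain $u=2\pi/q$
for some $q\ge2$. Then $e^{iul}/w(x)$ would be a nonconstant function
invariant under $T$ and $\D^q$. This contradicts the ergodicity of the
geodesic flow on the compact connected surface $\R_0/q\Z$ \cite{Anosov}. So
the subgroup is trivial. In particular $\phi$ is not a coboundary, and (G3)
gives (H1).

Let $f\in\mathcal E$. Replacing $f$ by $f\circ T^m$ with $m$ large, we may
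assume that it involves no negative coordinate of $x$. With
$f_u(x)=\sum_lf(x,l)e^{iul}$, Fourier inversion gives
\[
C_k(f)=\frac1{2\pi}\int_{-\pi}^{\pi}\E\big[\,\overline{f_u}\;P_u^kf_u\big]\,du .
\]
Choose $\delta>0$ so that (G2) holds and $|\lambda_u|\le e^{-\Sigma u^2/4}$
for $|u|\le\delta$. Substitute $u=v/\sqrt k$ and use dominated convergence:
the range $|u|\le\delta$ contributes $(\mu(f)^2+o(1))(2\pi\Sigma k)^{-1/2}$.
On the compact range $\delta\le|u|\le\pi$, the operators
$\sum_{k<n}P_u^k=(1-P_u)^{-1}(1-P_u^n)$ are uniformly bounded. Summing over
$k<n$ proves (H2).

\subsection*{Hypotheses (H3) and (H4) for both models}
Let $X$ be the flat cylinder or the surface $\R_0$. The flight of $x\in M$ is
a geodesic segment of $X$, of bounded length. Let $F(x,y)$ count those pairs
in $c(x,y)$ at which the two velocities are not parallel. Two geodesic arcs
shorter than the injectivity radius cross transversally at most once. Cutting
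flights into such arcs shows that $F$ is bounded. Flights from distant cells
do not meet, so $F$ is a kernel.

The unit vectors tangent to the geodesics through a given point form a $C^1$
image of $\RR\times\mathbb S^1$, which has zero volume in $T^1X$. So almost
every flight misses that point. By Fubini's theorem, for almost every $(x,y)$
neither closed flight contains an endpoint of the other. Two such flights are
nowhere tangent, since tangent geodesics coincide until one of them ends. They
therefore meet only transversally and at interior points, and the number of
such crossings is stable under perturbation. Moreover, the flight depends
continuously on $x$, outside the singularity curves in the billiard case.
Hence $F$ equals $c$ and is locally constant at almost every pair.

Let $F_k^-$ and $F_k^+$ be the infimum and supremum of $F$ over each product
of two atoms of $\xi_{-k}^k$, taken in arbitrary cells. These are step kernels
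and they converge to $F$ almost everywhere. Bounded convergence gives (H3).

Finally, suppose that a trajectory without grazing collisions visits a point
twice with parallel velocities. If the velocities are equal, the trajectory is
periodic. If they are opposite, it turns back on itself halfway between the
two visits, which requires a perpendicular collision. Periodic orbits and
orbits with a grazing or perpendicular collision form a null set. Along every
other orbit, all self-intersections are transversal, and the bound on $F$ also
bounds $\nu_1$. This proves (H4).

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

Put
\[
N_n(l)=\#\{i<n:S_i=l\},\qquad V_n=\sum_{l\in\Z}N_n(l)^2,\qquad
\beta=\frac{8}{3\sqrt{2\pi\Sigma}} .
\]

\subsection{Comparison with the cell index}

\begin{prop}\label{prop:L1}
$\E V_n\sim\beta n^{3/2}$ and $\E|\nu_n^F-I(F)V_n|=o(n^{3/2})$.
\end{prop}

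\begin{proof}
For $f\in\mathcal E$ and $x\in\Mp$, define a vector in $\ell^2(\Z)$ by
\[
N_n^f(l)=\sum_{i<n}f(\D^{-l}T^ix).
\]
It is linear in $f$, and it equals $N_n$ for $f=1_{\Mp}$. Integrating over $x$
and summing over $l$ amounts to integrating over $M$, because $\D$ commutes
with $T$. So, by (H2),
\begin{equation}\label{eq:key}
\E\|N_n^f\|^2=\sum_{i,j<n}C_{|i-j|}(f)
=2\sum_{m=1}^n\sum_{k<m}C_k(f)-nC_0(f)
=\big(\beta\mu(f)^2+o(1)\big)n^{3/2}.
\end{equation}
The case $f=1_{\Mp}$ is the first assertion.

Let $F$ be the kernel \eqref{eq:step}, and take $f=1_{A\times\{0\}}$ and
$g=1_{A'\times\{N\}}$. Then $\nu_n^F=\langle N_n^f,N_n^g\rangle$ and
$I(F)=\mu(f)\mu(g)$. With $f_0=f-\mu(f)1_{\Mp}$ and $g_0=g-\mu(g)1_{\Mp}$,
\[
\nu_n^F-I(F)V_n=\langle N_n^{f_0},N_n^g\rangle+\mu(f)\langle N_n,N_n^{g_0}\rangle .
\]
By \eqref{eq:key}, each scalar product has one factor of norm $o(n^{3/4})$ and
one of norm $O(n^{3/4})$ in $L^2(\mup;\ell^2)$. The Cauchy--Schwarz inequality
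proves the second assertion for this kernel, and hence for all step kernels.

In general, take $F^\pm$ from (H3). Almost every orbit stays in $M'$, so
$\nu_n^{F^-}\le\nu_n^F\le\nu_n^{F^+}$ almost surely, and
\[
|\nu_n^F-I(F)V_n|\le\epsilon V_n+\sum_\pm\big|\nu_n^{F^\pm}-I(F^\pm)V_n\big|.
\]
Thus $\limsup_n n^{-3/2}\E|\nu_n^F-I(F)V_n|\le\beta\epsilon$ for every
$\epsilon>0$.
\end{proof}

\subsection{Self-intersections of the cell index}

\begin{prop}\label{prop:V}
The finite-dimensional distributions of $(n^{-3/2}V_{\lfloor nt\rfloor})_t$
converge under $\mup$ to those of $(\Lambda_t)_t$.
\end{prop}

\begin{proof}
By Skorokhod's representation theorem, we may realise the $W_n$ and $B$ on one
probability space $(\Omega,\mathbb P)$ so that $W_n\to B$ uniformly on
$[0,a]$, almost surely. Fix $t\in(0,a]$ and set
\[
H_n(v)=\frac{1_{\{|v|\le\pi\sqrt n\}}}{2\pi}
\bigg|\int_0^{\lfloor nt\rfloor/n}e^{ivW_n(s)}ds\bigg|^2,
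\qquad
H(v)=\frac1{2\pi}\bigg|\int_0^te^{ivB_s}ds\bigg|^2 .
\]
Then $H_n\to H$ almost everywhere on $\Omega\times\RR$. Parseval's identity
reads $V_m=\frac1{2\pi}\int_{-\pi}^\pi|\sum_{k<m}e^{iuS_k}|^2du$. Also,
$\int_0^te^{ivB_s}ds$ is the Fourier transform of $L_t$, by the occupation
formula. Hence
\[
\int_\RR H_n\,dv=n^{-3/2}V_{\lfloor nt\rfloor},\qquad \int_\RR H\,dv=\Lambda_t .
\]
By Proposition~\ref{prop:L1}, $\E\int H_n\,dv\to\beta t^{3/2}$. On the other
hand,
\[
\E\int_\RR H\,dv
=\int_0^t\!\!\int_0^t\!\int_\RR e^{-\Sigma v^2|s-u|/2}\,\frac{dv}{2\pi}\,ds\,du
=\int_0^t\!\!\int_0^t\frac{ds\,du}{\sqrt{2\pi\Sigma|s-u|}}=\beta t^{3/2}.
\]
Nonnegative functions that converge almost everywhere, and whose integrals
converge to the finite integral of the limit, converge in $L^1$ (Scheff\'e's
lemma). So $H_n\to H$ in $L^1(\Omega\times\RR)$, and
$n^{-3/2}V_{\lfloor nt\rfloor}\to\Lambda_t$ in $L^1(\Omega)$. This holds for
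every $t$ on the same space, which proves the proposition.
\end{proof}

\subsection{Functional and strong convergence}

We recall a lemma of Eagleson and Zweim\"uller \cite{Eagleson,Zw}, with its
proof.

\begin{lem}\label{lem:strong}
Let $\tp$ be ergodic. Suppose that processes $X_n$ on $\Mp$ converge in
distribution to $X$ under $\mup$, and that $\|X_n\circ\tp-X_n\|_\infty\to0$ in
probability. Then the convergence is strong.
\end{lem}

\begin{proof}
Let $\Psi$ be a bounded Lipschitz functional on the Skorokhod space. The
$h\in L^1(\mup)$ for which $\E[h\Psi(X_n)]\to\E h\cdot\E\Psi(X)$ form a closed
subspace. It contains the constants. It contains $g-g\circ\tp$ for bounded
$g$, since
$\E[(g-g\circ\tp)\Psi(X_n)]=\E[g\circ\tp\cdot(\Psi(X_n\circ\tp)-\Psi(X_n))]\to0$.
By the mean ergodic theorem it is all of $L^1(\mup)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X_n(s)=n^{-3/2}\nu^F_{\lfloor ns\rfloor}$ and $X=I(F)\Lambda$. By
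Propositions~\ref{prop:L1} and~\ref{prop:V}, the finite-dimensional
distributions of $X_n$ converge under $\mup$ to those of $X$.

The paths of $X_n$ are nondecreasing. So $X_n$ differs from its linear
interpolation on a finite grid by at most its largest increment on that grid.
For a fixed grid, the interpolation and this increment converge in
distribution to those of $X$. Since $X$ is continuous, its largest increment
tends to $0$ with the mesh. Hence $X_n$ converges to $X$ in distribution
\cite[Theorem 3.2]{Bill}.

Finally, $|\nu_m^F\circ\tp-\nu_m^F|\le2m\|F\|_\infty$, so
Lemma~\ref{lem:strong} applies. As $\nu^F_m$ is $\D$-invariant, a probability
$\mathbf P\ll\mu$ may be replaced by its projection on $\Mp$, which is
absolutely continuous with respect to $\mup$.
\end{proof}

\subsection{Continuous time and intrinsic expression of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
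By (H4), $I(F)=e_I$ and $|\nu_n-\nu_n^F|\le Cn$ almost everywhere, for a
constant $C$. So the statement on $\nu_n$ follows from Theorem~\ref{thm:A}.

Let $z=(x,r)$ be distributed according to a probability that is absolutely
continuous with respect to $\mu\otimes dr$. Let $n_t$ be the number of returns
to the section by time $t$. The trajectory up to time $t$ contains the flights
of $T^ix$ for $1\le i<n_t$, and is covered by those with $0\le i\le n_t$.
Hence, by (H4),
\[
|\Nt_t(z)-\nu^F_{n_t}(x)|\le C'(n_t+1).
\]
Birkhoff's theorem gives $n_t/t\to1/\taup$, so $n_{ts}/t\to s/\taup$ uniformly
on $[0,a]$, almost surely. The law of $x$ is absolutely continuous with
respect to $\mu$. Theorem~\ref{thm:A} and the lemma on random changes of time
\cite[Section 14]{Bill} now show that $(t^{-3/2}\Nt_{ts})_s$ converges in
distribution to $(e_I\Lambda_{s/\taup})_s$.

Lemma~\ref{lem:strong} also applies to $W_n$, whose largest jump tends to $0$
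in probability. The same change of time then shows that
$(t^{-1/2}S_{n_{ts}})_s$ converges to $\tilde B_s=B_{s/\taup}$. The local time
of $\tilde B$ is $\tilde L_s=\taup L_{s/\taup}$. Therefore
\[
e_I\Lambda_{s/\taup}=\frac{e_I}{\taup^2}\int_\RR\tilde L_s(x)^2\,dx ,
\]
and it remains to see that $e_I'=e_I/\taup^2$. For $h\ge0$ on $\M$ we have
\begin{equation}\label{eq:flux}
\int_\M\ \sum_{0\le s<1}h(\varphi_sz)\,d\m(z)
=\frac1{\taup}\int_{\Mp}\ \sum_{0\le s<\tau(x)}h(x,s)\,d\mup(x).
\end{equation}
Indeed, $n^{-1}\sum_{0\le s<n}h(\varphi_sz)$ converges almost surely to the
right-hand side, by Birkhoff's theorem for $\tp$. By Birkhoff's theorem for
$\varphi_1$, the integral of the limit is the left-hand side. Applying
\eqref{eq:flux} in each variable of $G$, we obtain
\[
e_I'=\frac1{\taup^2}\iint_{\Mp\times\Mp}\ \sum_{l\in\Z}c(x,\D^ly)\,d\mup(x)\,d\mup(y)
=\frac{e_I}{\taup^2}.\qedhere
\]
\end{proof}

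\appendix
\section{Comparison with the hypotheses of \cite{Ph}}

The abstract results \cite[Theorems 3.7 and 3.9]{Ph} assume conditions labelled
(a)--(g), relative to increasing partitions $\xi_{-k}^k$. Let $\A$ consist of
the unions of atoms of some $\xi_{-k}^k$. Write $[x]$ for the trace of the
flight of $x$, and $V_m^{(x)}=\{y:|[x]\cap[y]|=m\}$. With $D$ the constant of
(b), put
\[
F(x,y)=\sum_{m=1}^Dm\,1_{V_m^{(x)}}(y).
\]
By (b) and (c), $F$ is a kernel that vanishes when the cells are more than $D$
apart. It equals $|[x]\cap[y]|$ at almost every pair, and at distinct times
along almost every orbit. Condition (a) and the first half of (f) are (H1).
Condition (e), used with fixed sets, implies \eqref{eq:mllt} and hence (H2).

For (H3), let $E^{[k]}$ denote the union of the atoms of $\xi_{-k}^k$ that
meet $E$. For each $\epsilon>0$, condition (g) provides a finite partition of
$\Mp$ (mod $0$) whose elements $A$ have two properties. First,
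$\mup((\partial A)^{[k]})\to0$ as $k\to\infty$. Second, there is a union of
atoms $B_A^{[k]}$, of measure at most $C(\epsilon+\rho^k)^\alpha$ for fixed
$\rho<1$ and $\alpha>0$, that contains $(V_m^{(x)})^{[k]}\triangle V_m^{(x')}$
for all $x,x'\in A$ and all $m$. Fix $x_A\in A$. The set
$A\setminus(\partial A)^{[k]}$ is a union of atoms, and
\[
F(x,y)=\sum_{m=1}^Dm\,1_{(V_m^{(x_A)})^{[k]}}(y)
\qquad\text{for }x\in A\setminus(\partial A)^{[k]},\ y\notin B_A^{[k]}.
\]
Put $F^\pm=F$ on these pairs and their translates, and on pairs whose cells
are more than $D$ apart. Elsewhere put $F^-=0$ and $F^+=D$. These are step
kernels, and
\[
I(F^+-F^-)\le D(2D+1)\sum_A\mup\big((\partial A)^{[k]}\big)+DC(\epsilon+\rho^k)^\alpha .
\]
Letting $k\to\infty$ and then $\epsilon\to0$ proves (H3).

So Theorem~\ref{thm:A} contains \cite[Theorem 3.7]{Ph}. The constant written
$\Gamma^{-2}e_I$ there is our $I(F)$, because the invariant measure there is
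$\Gamma\mu$. Condition (d), the local time estimate in (f) and the error term
in (e) have not been used.

When passing to the flow, \cite{Ph} takes positions to be $\Z$-equivariant and
identifies the number of intersection points with the number of pairs of
intersection times. With this reading, (b) is (H4), and Theorem~\ref{thm:B}
contains \cite[Theorem 3.9]{Ph}. Lastly, the constants stated in \cite{Ph} are
those for ordered pairs of times, as here. Counting only the pairs $s<u$, as
in the definitions displayed in \cite[Section 3]{Ph}, halves the limits.

\end{document}
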